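\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}
\usepackage{hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Anew}{\mathcal{A}^{\mathrm{new}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\begin{document}
\title{Twists and averages of the Dirichlet series of the Selberg trace formula}
\author{Claude}
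\date{Autonomous unpublished manuscript}

\begin{abstract}
Booker and Lee showed that, for prime $N$, the Selberg eigenvalue conjecture for $\Gamma_0(N)$ is equivalent to the holomorphy of infinitely many quadratic twists of Dirichlet series of class numbers. We show that a single twist suffices, and we give a criterion with finitely many twists at every level. We also find the true size of the error term in their asymptotic formula for class numbers weighted by sums of two squares. They bounded it by $O(X^{8/11+\eps})$; we prove that it is asymptotic to $-\frac9{16\pi}X^{1/2}\log^2X$.
\end{abstract}
\maketitle

\section{Introduction}
This paper continues the work of Booker and Lee \cite{BL}, who, following Conrey and Li \cite{CL}, turned the Selberg trace formula for Hecke operators into an identity for a Dirichlet series of class numbers. Their main results include a criterion for the Selberg eigenvalue conjecture \cite[Theorem~1.1]{BL} and an asymptotic formula for an average of class numbers \cite[Theorem~1.3]{BL}. We strengthen both:
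\begin{itemize}
\item For $\Gamma_0(N)$ with $N$ prime, we replace their infinite family of twists by one series of the same shape. Its poles give all the exceptional eigenvalues, and its residues give their multiplicities.
\item We remove the restriction to prime level. For every $N$, finitely many explicit twists decide the conjecture for the principal congruence subgroup $\Gamma(N)$.
\item We show that the conjecture for all congruence subgroups is decided by the periodic twists of one fixed series.
\item In the asymptotic formula we lower the exponent $\frac8{11}$ to $\frac12$, which is optimal. In fact we extract a secondary term, with a further power saving.
\end{itemize}

Li \cite{Li} had earlier given a criterion for $\Gamma_0(N)$ with a single series, whereas the point of \cite{BL} was to use twists of the series of level $1$. Our criterion for prime level has both features. Expressions for the Selberg zeta functions of congruence groups in terms of class numbers are due to Sarnak \cite{Sar} and Hashimoto \cite{Has}, and we use the one for $\Gamma(N)$. See also \cite{LLP} for recent work on class number sums twisted by characters of prime modulus.

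The asymptotic formula takes most of the work, and we know of no improvement of it since \cite{BL}. For the unweighted average of class numbers a secondary term was found by Shintani \cite{Shi}, and the remainder was studied in \cite{CI,CU} and most recently in \cite{JLSX}. From these papers we borrow the plan of treating a smoothed sum by a functional equation and removing the smoothing by character sums. Our functional equation comes from a double Dirichlet series. It is a variant of the one attached to the second moment of quadratic $L$-functions, and we continue it by the method of Bump, Friedberg and Hoffstein, as in \cite{DGH}.

\subsection{Notation and statement of main results}
Let $\DD$ be the set of integers congruent to $0$ or $1$ modulo $4$. We write a non-zero $D\in\DD$ as $d\ell^2$, with $d$ a fundamental discriminant (possibly $1$) and $\ell>0$, and we let $\psi_d$ be the Kronecker character. Zagier's $L$-function \cite{Zag} is
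\begin{equation}\label{eq:zagier}
\LL_D(w)=L(w,\psi_d)\sum_{a\mid\ell}\mu(a)\psi_d(a)a^{-w}\sigma_{1-2w}(\ell/a).
\end{equation}
For non-square $D$, the value $\LL_D(1)$ is the number called $L(1,\psi_D)$ in \cite{BL}, and we keep that notation. For a non-zero integer $n$ and a periodic function $\phi:\Z\to\C$, put
$$
Z_n(s,\phi)=\sum_{\substack{t\in\Z,\ t^2+4n>0\\\sqrt{t^2+4n}\notin\Z}}
\frac{\phi(t)L(1,\psi_{t^2+4n})}{(t^2+4n)^s}\qquad(\Re(s)>\tfrac12).
$$
When $\phi(t)=\leg{t^2+4n}{N}$ we write $Z_{n,N}(s)$. The criterion of \cite{BL} says that, for prime $N$, Selberg's conjecture holds for $\Gamma_0(N)$ if and only if $Z_{n,N}$ is holomorphic for $\Re(s)>0$ for every prime $n$ with $\leg{-4n}N=-1$.

For a congruence subgroup $\Gamma$ and $\theta\in(0,\frac12)$, let $m(\Gamma,\theta)$ be the multiplicity of the Laplace eigenvalue $\frac14-\theta^2$ in $L^2(\Gamma\backslash\HH)$. Let $\Theta(\Gamma)$ be the set of $\theta$ with $m(\Gamma,\theta)>0$, so that Selberg's conjecture reads $\Theta(\Gamma)=\emptyset$. We call a pole \emph{exceptional} if it has positive real part and is not $\frac12$.

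\begin{theorem}\label{thm:1}
All the series below continue meromorphically to $\C$.
\begin{enumerate}
\item If $N$ is prime, the set of exceptional poles of $Z_{-N^2,N}$ is $\Theta(\Gamma_0(N))$, and the residue at $\theta$ is $N^{-1-2\theta}m(\Gamma_0(N),\theta)$. If $N$ is squarefree, the exceptional poles of the series $Z_{-M^2,M}$ with $M\mid N$ together make up $\Theta(\Gamma_0(N))$.
\item If $N$ is an odd prime, the exceptional poles of $Z_{-N^2,N}$ and $Z_{-1,N}$ together make up $\Theta(\Gamma(N))$.
\item Let $N$ be any positive integer and $N_0=\prod_{p\mid N}p$. For $a\mid N_0$, let $\phi_a$ be the indicator function of the class $2a$ modulo $aN^2/N_0$. Then the exceptional poles of the series $Z_{-a^2}(s,\phi_a)$ with $a\mid N_0$ together make up $\Theta(\Gamma(N))$.
\item If $\phi$ has period $q$, the exceptional poles of $Z_{-1}(s,\phi)$ lie in $\Theta(\Gamma(q))$. Conversely, each $\theta\in\Theta(\Gamma(N))$ is a pole of $Z_{-1}(s,\phi)$ for some $\phi$ that is periodic modulo a power of $N$. Thus Selberg's conjecture holds for all congruence subgroups if and only if no $Z_{-1}(s,\phi)$ has an exceptional pole.
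\end{enumerate}
\end{theorem}

\begin{remarks}\hspace{1pt}
\begin{enumerate}
\item Taking $n$ negative removes the parities of the Maass forms from the residues. For $n=-N^2$ the quadratic symbol is simply the indicator function of $(t,N)=1$, and every newform of level $N$ is counted with the same positive weight.
\item Like the criterion in \cite{BL}, the theorem is an equivalence. We do not prove Selberg's conjecture, or any new bound towards it.
\end{enumerate}
\end{remarks}

Next, let $r(D)=\frac12\#\{(x,y)\in\Z^2:x^2+4y^2=D\}$. On positive integers this function is multiplicative, and $r(D)=\sum_{a\mid D}\psi_{-4}(a)$ for odd $D$. Put
$$
S(X)=\sum_{\substack{0<D\le X,\ D\in\DD\\\sqrt D\notin\Z}}L(1,\psi_D)r(D).
$$
It is shown in \cite{BL} that $S(X)=\frac{15\zeta(3)}{4\pi}X+O(X^{8/11+\eps})$.

\begin{theorem}\label{thm:2}
There are constants $c_0,c_1$ such that, for $X\ge2$ and any $\eps>0$,
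$$
S(X)=\frac{15\zeta(3)}{4\pi}X-X^{\frac12}\left(\frac9{16\pi}\log^2X+c_1\log X+c_0\right)+O_\eps\bigl(X^{\frac{27}{56}+\eps}\bigr).
$$
\end{theorem}

Since $\frac{27}{56}<\frac12$, this determines the error term of \cite[Theorem~1.3]{BL} asymptotically. We do not claim that the exponent in the new remainder is optimal; the analogy with the circle problem suggests $\frac14$.

Throughout, $e(x)=e^{2\pi ix}$ and $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$. The small number $\eps>0$ may change from line to line. Implied constants may depend on it and on fixed smooth weights.

\subsection{Outline of the paper}
Section~\ref{sec:tf} collects the consequences of the trace formula needed for Theorem~\ref{thm:1}. In Section~\ref{sec:dds} we study the generating series of $S(X)$; the outcome is Proposition~\ref{prop:F}. Section~\ref{sec:char} contains two estimates for character sums, and the theorems are proved in Section~\ref{sec:proofs}.

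\section{The Selberg trace formula}\label{sec:tf}
For non-square $D=d\ell^2$, \eqref{eq:zagier} gives
\begin{equation}\label{eq:euler}
L(1,\psi_D)=\prod_p\frac p{p-1}\bigl(1-u_p(D)\bigr),\qquad
u_p(D)=p^{-\ord_p(\ell)}\frac{1-\psi_d(p)}{p-\psi_d(p)}.
\end{equation}
Here $0\le u_p(D)<1$ and $u_p(a^2D)=p^{-\ord_p(a)}u_p(D)$. Moreover, $u_p(D)$ is determined by $D$ modulo $p^{\ord_p(D)+3}$.

For squarefree $M$, let $c_M(D)$ be the result of replacing the factor of \eqref{eq:euler} at each $p\mid M$ by $-pu_p(D)$. For $M>1$ this is the coefficient $c_M(D)$ of \cite{BL}. Passing from $D$ to $p^2D$ adds $u_p(D)$ to the factor at $p$, so
\begin{equation}\label{eq:raise}
L(1,\psi_{a^2D})=\sum_{M\mid a}\frac{\mu(M)}Mc_M(D)\qquad(a\text{ squarefree}).
\end{equation}
Let $\Anew(M,\lambda)$ be the space spanned by the Maass newforms for $\Gamma_0(M)$ with eigenvalue $\lambda$. The Hecke operators are normalized as in \cite{BL}, so $T_1$ is the identity.

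\begin{proposition}[Booker--Lee]\label{prop:BL}
Let $M$ be squarefree and let $n>0$ be coprime to $M$. The series $\sum_tc_M(D)D^{-s}$, taken over the $t\in\Z$ for which $D=t^2-4n$ is a positive non-square, continues meromorphically to $\C$. Its exceptional poles are simple and lie in $\Theta(\Gamma_0(M))$, and the residue at $\theta$ is $n^{-\theta}\Tr T_n|_{\Anew(M,1/4-\theta^2)}$.
\end{proposition}
\begin{proof}
By \cite[Propositions 3.1 and 3.2]{BL}, the series $n^s\sum_tc_M(D)|t|^{-2s}$ equals
$$
\sum_{\lambda=\frac14+r^2>0}\Tr T_n|_{\Anew(M,\lambda)}\frac{\Gamma(s+ir)\Gamma(s-ir)}{\Gamma(2s)}
$$
plus finitely many meromorphic functions without exceptional poles. For $r=i\theta$ the gamma quotient has residue $1$ at $s=\theta$. Now expand $D^{-s}=|t|^{-2s}(1-4n/t^2)^{-s}$ by the binomial theorem. The terms after the first shift $s$ by positive integers, so their sum is meromorphic on $\C$ and holomorphic for $\Re(s)>0$.
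\end{proof}

For hyperbolic $g\in\SL_2(\Z)$, let $\epsilon_g>1$ be the spectral radius of a generator of its centralizer modulo $\pm1$. Given a class function $\Phi$ on $G_q=\SL_2(\Z/q\Z)$ and $|t|>2$, put $D=t^2-4$ and
$$
C_\Phi(t)=\frac1{\sqrt D}\sum_{\Tr g=t}\Phi(g)\log\epsilon_g,
$$
where the sum is over conjugacy classes of $\SL_2(\Z)$.

Integer matrices with a given characteristic polynomial correspond to binary quadratic forms of the same discriminant. Hence the class number formula gives $C_\Phi(t)=L(1,\psi_D)$ for $\Phi=1$. More generally, write $C_M$ for $C_\Phi$ when $\Phi$ is the indicator function of $g\equiv1\pmod M$. If $g=1+MA$, then $2-t=M^2\det A$, and $A$ has discriminant $D/M^2$ and the same centralizer as $g$. Therefore, as in \cite{Sar},
\begin{equation}\label{eq:CM}
C_M(t)=\begin{cases}M^{-1}L(1,\psi_{D/M^2})&\text{if }t\equiv2\pmod{M^2},\\0&\text{otherwise.}\end{cases}
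\end{equation}

\begin{proposition}\label{prop:class}
The series $\sum_{|t|>2}C_\Phi(t)(t^2-4)^{-s}$ continues meromorphically to $\C$. Its exceptional poles are simple and lie in $\Theta(\Gamma(q))$. The residue at $\theta$ is
$$
\frac1{|G_q|}\sum_{g\in G_q}\Phi(g)\Tr g|_{\A},
$$
where $\A$ is the $(\frac14-\theta^2)$-eigenspace in $L^2(\Gamma(q)\backslash\HH)$. In particular, the residue for $C_M$ is $m(\Gamma(M),\theta)/|G_M|$.
\end{proposition}
\begin{proof}
By linearity we may take $\Phi$ to be the character of an irreducible representation $\rho$. If $\rho(-1)=-1$, then the series and the stated residue both vanish. Otherwise let $x_t=\frac12(|t|+\sqrt D)$. Then $\sum_tC_\Phi(t)x_t^{-2s}$ is the logarithmic derivative, at $s+\frac12$, of the Selberg zeta function of the modular group twisted by $\rho$. That zeta function is meromorphic on $\C$ and holomorphic to the right of the critical line. Its zeros there are the points $\frac12+\theta$, $0<\theta\le\frac12$, with order the multiplicity of $\frac14-\theta^2$ among $\rho$-automorphic functions \cite[Ch.~X]{Hej}. This multiplicity is $\dim(\A\otimes\rho)^{G_q}$. Finally, expand $D^{-s}=x_t^{-2s}(1-x_t^{-2})^{-2s}$ as before.
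\end{proof}

\section{A double Dirichlet series}\label{sec:dds}
For $D>0$ in $\DD$, define $\nu_q(D)$ by $\LL_D(w)=\zeta(2w)\sum_{q\ge1}\nu_q(D)q^{-w}$. We use two facts from \cite[Proposition~3]{Zag}. First, $\LL_D^*(w)=D^{w/2}\Gamma_\R(w)\LL_D(w)$ is invariant under $w\mapsto1-w$, and is entire apart from simple poles at $0$ and $1$ when $D$ is a square. Second, $\sum_{a\mid q}\nu_a(D)$ is the number of roots modulo $q$ of any monic quadratic $f\in\Z[u]$ of discriminant $D$. By M\"obius inversion,
\begin{equation}\label{eq:nuexp}
\nu_q(D)=\frac1q\sum_{\substack{a\bmod q\\(a,q)=1}}\ \sum_{u\bmod q}e\!\left(\frac{af(u)}q\right).
\end{equation}
We use this formula to define $\nu_q(0)$, which is $\varphi(\sqrt q)$ if $q$ is a square and $0$ otherwise.

The function $\nu_q(D)$ is multiplicative in $q$. With $\kappa=\ord_p(\ell)$, \eqref{eq:zagier} gives
\begin{equation}\label{eq:nulocal}
\sum_{k\ge0}\nu_{p^k}(D)x^k=(1-x^2)\sum_{0\le j<\kappa}p^jx^{2j}+p^\kappa x^{2\kappa}\frac{1-x^2}{1-\psi_d(p)x}.
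\end{equation}
In particular $|\nu_q(D)|\le(q,D)^{1/2}$. Let $\chi(n)$ be either $\psi_d(n)$, or the Jacobi symbol $\leg Dn$ extended by zero to even $n$. The Euler factors of $\LL_D(w)$ and $L(w,\chi)$ differ only at primes dividing $2\ell$, so
\begin{equation}\label{eq:conv}
\nu_q(D)=\sum_{an=q}b(a)\chi(n),\qquad\text{where}\quad\sum_{a\le A}\frac{|b(a)|}{\sqrt a}\ll(AD)^\eps.
\end{equation}

\begin{lemma}\label{lem:voronoi}
For $q\ge1$ and any Schwartz function $g$,
$$
\sum_{D\ge0}r(D)\nu_q(D)g(D)=\frac\pi{2q}\sum_{m\ge0}r(m)\nu_q(m)\int_0^\infty g(x)J_0\!\left(\frac{\pi\sqrt{mx}}q\right)dx.
$$
\end{lemma}
\begin{proof}
We claim that, for all $\xi,\eta\in\Z$,
$$
\sum_{x,y\bmod q}\nu_q(x^2+4y^2)e\!\left(\frac{\xi x+\eta y}q\right)=q\nu_q(\eta^2+4\xi^2).
$$
Insert \eqref{eq:nuexp} with $f(u)=u^2+xu-y^2$. The sum over $x$ forces $u\equiv-\bar a\xi$, and leaves $\sum_a\sum_ye((\bar a\xi^2-ay^2+\eta y)/q)$. With $y=-\bar av$ the numerator becomes $-\bar a(v^2+\eta v-\xi^2)$, so the claim follows from \eqref{eq:nuexp}. Now apply Poisson summation on $\Z^2$. The Fourier transform of $g(x^2+4y^2)$ at $(\xi,\eta)$ is $\frac\pi2\int_0^\infty g(v)J_0\bigl(\pi\sqrt{(\eta^2+4\xi^2)v}\bigr)\,dv$.
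\end{proof}

Put $R_q(s)=\sum_{D\ge1}r(D)\nu_q(D)D^{-s}$. Lemma~\ref{lem:voronoi} with $g(x)=e^{-\pi xy/2q}$ for $x\ge0$ is a theta relation of weight $1$. Hence
$$
R_q^*(s)=(2q/\pi)^s\Gamma(s)R_q(s)
$$
is invariant under $s\mapsto1-s$ and has at most simple poles, at $0$ and $1$. The residue of $R_q$ at $1$ is $\pi\nu_q(0)/4q$.

For $k\ne0$, let $\chi_k$ be the primitive character attached to $\Q(\sqrt k)$. The first estimate in the next lemma is essentially due to Jutila \cite{Jut}.

\begin{lemma}\label{lem:mean}
For $K,T\ge1$ and $\frac12\le\sigma\le\frac34$,
$$
\sum_{0<|k|\le K}\int_{-T}^T|L(\sigma+it,\chi_k)|^2\,dt\ll(KT)^{1+\eps},\qquad
\sum_{q\le K}\int_{-T}^T|R_q(\tfrac12+it)|\,dt\ll(KT)^{1+\eps}.
$$
\end{lemma}
\begin{proof}
For the first bound we may restrict to squarefree $k\ne1$, since square factors give a convergent sum and the case of $\zeta$ is classical. By the approximate functional equation \cite[Theorem~5.3]{IK} and Mellin inversion of its weights, we may replace the $L$-function by $\sum_{n\le N}a_n\chi_k(n)n^{-it}$, where $|a_n|\le n^{-1/2}$ and $N=(KT)^{1/2+\eps}$. If $K\le T$, apply the mean value theorem for Dirichlet polynomials to each $k$. If $K>T$, apply for each $t$ Heath-Brown's inequality \cite[Corollary~2]{HB95}, which bounds the sum over $k$ by $O\bigl((KN)^\eps(K+N)\sum_{n_1n_2=\square}|a_{n_1}a_{n_2}|\bigr)$.

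For the second bound, let $q'$ be the odd part of $q$, and write $D=\delta m$ with $\delta\mid(2q)^\infty$ and $(m,2q)=1$. By \eqref{eq:nulocal}, for fixed $q$ and $\delta$ the quantity $\nu_q(\delta m)\leg m{q'}$ depends only on $m$ modulo $8$, and it is bounded by $(q,\delta)^{1/2}$. Expand it in characters modulo $8$. Each resulting sum over $m$ is a product of two $L$-functions of real characters, with the Euler factors at $2q$ removed. Hence
$$
|R_q(\tfrac12+it)|\ll q^\eps\sum_{\delta\mid(2q)^\infty}\frac{r(\delta)(q,\delta)^{1/2}}{\delta^{1/2}}\sum_{k\in\{\pm q',\pm2q'\}}|L(\tfrac12+it,\chi_k)|^2.
$$
The sum over $\delta$ is $O(q^\eps)$, and the first bound completes the proof.
\end{proof}

Let $F(s)=\sum L(1,\psi_D)r(D)D^{-s}$, summed over positive non-square $D\in\DD$.

\begin{proposition}\label{prop:F}
We have $\zeta(4s)F(s)=F_1(s)-F_2(s)$, where $F_1$ is meromorphic for $\Re(s)>0$ and $F_2$ is meromorphic for $\Re(s)>\frac14$. Both are holomorphic away from $\frac12$ and $1$, and have polynomial growth in vertical strips. For each small $\eps>0$ there is a $\sigma_0\in(0,\eps)$ such that, for $T\ge1$ and $t\in\R$,
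$$
\int_{-T}^T|F_1(\sigma_0+it)|\,dt\ll T^{\frac52+\eps},\qquad F_2(\tfrac14+\eps+it)\ll(1+|t|)^{\frac7{12}}.
$$
At $s=1$ the function $F$ has a simple pole of residue $\frac{15\zeta(3)}{4\pi}$, and $F(s)\sim-\frac9{16\pi}(s-\frac12)^{-3}$ as $s\to\frac12$.
\end{proposition}
\begin{proof}
\emph{Continuation in two variables.} For $\Re(s)$ and $\Re(w)$ large, put
$$
\ZZ(s,w)=\zeta(4s+2w-2)\sum_{D\ge1}\frac{r(D)\LL_D(w)}{D^s}=\zeta(4s+2w-2)\zeta(2w)\sum_{q\ge1}\frac{R_q(s)}{q^w}.
$$
We also use the coordinates $x=s-\frac12$ and $z=s+w-1$, and we set
\begin{align*}
\gamma(s,w)&=(2/\pi)^{2s+w}\Gamma(s)\Gamma(s+w-\tfrac12)\Gamma_\R(w)\Gamma_\R(2s+w-1),\\
\Pi(s,w)&=(x^2-\tfrac14)(z^2-\tfrac14)\bigl((z-x)^2-\tfrac14\bigr)\bigl((z+x)^2-\tfrac14\bigr).
\end{align*}
The functional equations and the Phragm\'en--Lindel\"of principle give
$$
s(s-1)R_q^*(s)\ll q^{|\Re x|+5/2},\qquad w(w-1)\LL_D^*(w)\ll D^{|\Re(z-x)|/2+1}
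$$
in vertical strips. The series $\sum_qq^{-s-w}R_q^*(s)$ therefore shows that $\Pi\gamma\ZZ$ is holomorphic on $\Omega_1=\{\Re z>|\Re x|+3\}$, and invariant there under $x\mapsto-x$. Likewise, the series $\sum_Dr(D)D^{-s-w/2}\LL_D^*(w)$ shows that it is holomorphic on $\Omega_2=\{\Re x,\Re z>3\}$, and invariant there under $x\leftrightarrow z$. In both regions it is bounded when the real parts lie in a compact set.

These two reflections generate a group of order $8$. Distinct translates of $\Omega_1$ and $\Omega_2$ meet only if they are $g\Omega_1$ and $g\Omega_2$ for some $g$. So $\Pi\gamma\ZZ$ extends to an invariant function on the union of the translates, which is a connected tube with convex hull $\C^2$. By Bochner's theorem \cite[Theorem~2.5.10]{Hor}, a holomorphic function on a connected tube extends to its convex hull. Thus $\Pi\gamma\ZZ$ is entire and invariant. Such an extension takes no new values, so $\Pi\gamma\ZZ$ is bounded in vertical strips. It follows that $\Hc=\Pi\ZZ$ is entire, with at most exponential growth in vertical strips.

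\emph{Mean values.} Let $\lambda(\sigma,u)$ be the infimum of the $\lambda\ge0$ for which there is an $A$ with
\begin{equation}\label{eq:lambda}
\int_{-T}^T|\Hc(\sigma+it,u+iv)|\,dt\ll T^\lambda(1+|v|)^A\qquad(T\ge1,\ v\in\R).
\end{equation}
Suppose that \eqref{eq:lambda} holds at $p_0,p_1\in\R^2$ with exponents $\lambda_0,\lambda_1$, and put $p_\xi=(1-\xi)p_0+\xi p_1$. For $0<\vartheta<1$,
$$
\Hc(p_\vartheta+i(t,v))=\frac1{2\pi i}\left(\int_{(1)}-\int_{(0)}\right)\Hc(p_\xi+i(t,v))\,T^{(\lambda_0-\lambda_1)(\xi-\vartheta)}e^{(\xi-\vartheta)^2}\frac{d\xi}{\xi-\vartheta}.
$$
Hence \eqref{eq:lambda} holds at $p_\vartheta$ with exponent $(1-\vartheta)\lambda_0+\vartheta\lambda_1$, locally uniformly in $\vartheta$. By Stirling's formula, $\Hc$ has polynomial growth on the eight translates of $\Omega_1\cap\Omega_2$, and the same identity with $T=1$ extends this to all vertical strips. So $\lambda$ is finite and convex on $\R^2$, and therefore continuous.

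For $u>1$, Lemma~\ref{lem:mean} shows that $\sum_qq^{-u}\int_{-T}^T|R_q(\frac12+it)|\,dt\ll T^{1+\eps}$. In particular, for almost all $t$ the series over $q$ represents $\ZZ(\frac12+it,w)$ throughout $\Re(w)>1$. As $\Pi$ has degree $6$ in $s$, we get $\lambda(\frac12,u)\le7$, and so $\lambda(\frac12,1)\le7$. The group contains $(s,w)\mapsto(\frac32-s-w,w)$. For $s=it$ and $w=1+iv$,
$$
\gamma(\tfrac32-s-w,w)/\gamma(s,w)\ll(1+|t|+|v|)^{3/2}.
$$
Thus $\lambda(0,1)\le\frac{17}2$, and $\lambda<\frac{17}2+\eps$ in a neighbourhood of $(0,1)$.

\emph{Specialization to $w=1$.} Let $\ZZ_\square$ be the part of the first series for $\ZZ$ in which $D$ is a square. Let $F_1(s)$ and $F_2(s)$ be the constant terms of the Laurent expansions of $\ZZ$ and $\ZZ_\square$ at $w=1$. For $\Re(s)$ large we have $F_1(s)-F_2(s)=\zeta(4s)F(s)$. For small $\delta$,
$$
F_1(s)=\frac1{2\pi i}\oint_{|w-1|=\delta}\frac{\Hc(s,w)}{\Pi(s,w)}\frac{dw}{w-1}.
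$$
At $w=1$ the polynomial $\Pi/(w-1)$ vanishes only for $s\in\{-\frac12,0,\frac12,1\}$. This gives the continuation and growth of $F_1$. Taking $\sigma_0$ small and $\delta<\sigma_0/2$ gives the mean value, since $\frac{17}2-6=\frac52$.

By \eqref{eq:zagier}, the quotient $\LL_{\ell^2}(w)/\zeta(w)$ is multiplicative in $\ell$. It equals $1$ at $w=1$, and for $|w-1|\le\delta$ it is $1+O(p^{2\delta-1})$ when $\ell$ is a power of $p$. Comparing Euler factors, we also have
$$
\sum_{\ell\ge1}\frac{r(\ell^2)}{\ell^{2s}}=\frac{\zeta(2s)^2L(2s,\psi_{-4})}{\zeta(4s)}.
$$
Hence $\ZZ_\square=\zeta(w)\zeta(2s)^2L(2s,\psi_{-4})E(s,w)$, where $E(s,1)=1$ and $E$ is holomorphic and bounded for $\Re(s)\ge\frac14+\eps$, $|w-1|\le\eps$. So $F_2$ has at most a double pole at $\frac12$ and no other pole. Its bound follows from Weyl's bound for $\zeta$ and the convexity bound for $L(\cdot,\psi_{-4})$.

\emph{The poles.} The residue of $\ZZ$ along $s=1$ is
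$$
\zeta(2w+2)\zeta(2w)\sum_q\frac{\pi\nu_q(0)}{4q^{w+1}}=\frac\pi4\zeta(2w)\zeta(2w+1).
$$
So $F$ has a simple pole at $1$, with residue $\pi\zeta(2)\zeta(3)/4\zeta(4)=15\zeta(3)/4\pi$. Near $(\frac12,1)$ we have
$$
\ZZ(s,w)=\frac{A(s,w)}{(w-1)(x+w-1)(2x+w-1)}
$$
with $A$ holomorphic. The residue along $w=1$ is that of $\ZZ_\square$, so $A(s,1)=2x^2\zeta(2s)^2L(2s,\psi_{-4})$ and $A(\frac12,1)=\frac\pi8$. Therefore
$$
F_1(s)=-\frac{3A(s,1)}{4x^3}+O(|x|^{-2})=-\frac{3\pi}{32x^3}+O(|x|^{-2}),
$$
and division by $\zeta(2)$ gives the last assertion.
\end{proof}

\section{Two estimates for character sums}\label{sec:char}
The first estimate is a mean square over a short interval of discriminants. It uses Poisson summation in the manner of Soundararajan \cite{Sou}.

\begin{lemma}\label{lem:short}
Let $V$ be a real smooth function supported in $[\frac12,2]$. For $1\le Y\le X/2$ and $1\le Q\le X$,
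$$
\sum_{\substack{D\in\DD\\|D-X|\le Y}}\Bigl|\sum_q\nu_q(D)V\!\left(\frac qQ\right)\Bigr|^2\ll X^\eps(YQ+\Xi Q^2),\qquad\text{where}\quad\Xi=\sqrt{\frac XY}+\frac Y{\sqrt X}.
$$
\end{lemma}
\begin{proof}
Put $A_D(P)=\sum_{n\text{ odd}}\leg DnV(n/P)$, which vanishes for $P\le\frac12$. We will show that
\begin{equation}\label{eq:jacobi}
\sum_{\substack{D\in\Z\\|D-X|\le Y}}A_D(P)^2\ll X^\eps(YP+\Xi P^2)\qquad(\tfrac12\le P\le X).
\end{equation}
This suffices. Indeed, by \eqref{eq:conv},
$$
\Bigl|\sum_q\nu_q(D)V\!\left(\frac qQ\right)\Bigr|^2\ll X^\eps Q\max_{P\le Q}\frac{A_D(P)^2}P\ll X^\eps Q\int_{1/2}^Q\bigl(A_D(P)^2+(PA_D'(P))^2\bigr)\frac{dP}{P^2},
$$
and $PA_D'(P)$ is a sum of the same type, with weight $-xV'(x)$.

Choose a Schwartz function $U\ge0$ with $U\ge1$ on $[-1,1]$ and with Fourier transform $\widehat U$ supported in $[-1,1]$. Insert the weight $U((D-X)/Y)$, open the square and apply Poisson summation. Writing $n=n_1n_2$, the left side of \eqref{eq:jacobi} is at most
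\begin{equation}\label{eq:poisson}
Y\sum_{n_1,n_2\text{ odd}}V\!\left(\frac{n_1}P\right)V\!\left(\frac{n_2}P\right)\sum_{k\in\Z}\frac{\tau_k(n)}n\,e\!\left(-\frac{kX}n\right)\widehat U\!\left(\frac{kY}n\right),
\end{equation}
where $\tau_k(n)=\sum_{a\bmod n}\leg ane(ak/n)$. The term $k=0$ requires $n$ to be a square, and contributes $O(X^\eps YP)$.

Consider the $k$ of one sign with $K\le|k|<2K$, where $1\le K\le4P^2/Y$. Put $\Delta=KX/P^2$, so that $\Delta\le4X/Y$ and $y=|k|X/n$ lies in $[\Delta/4,8\Delta]$. After multiplying by a smooth cutoff equal to $1$ on that interval, Mellin inversion gives
$$
e(\mp y)\widehat U(\pm yY/X)=\int_\R f(t)y^{it}\,dt,\qquad f(t)\ll(1+\Delta)^{-\frac12}\Bigl(1+\frac{|t|}{1+\Delta}\Bigr)^{-3}.
$$
The bound follows from the second derivative test when $|t|\asymp\Delta\ge1$, and from integration by parts otherwise.

By \cite[\S2.2]{Sou}, $\tau_k=\frac{1+i}2G_k+\frac{1-i}2G_{-k}$, where $G_k$ is multiplicative on odd integers and satisfies
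$$
|G_k(p^j)|\le p^j,\qquad G_k(p^j)=0\ \text{ for }j\ge\ord_p(k)+2,\qquad G_k(p)=\chi_k(p)\sqrt p\ \text{ for }p\nmid k.
$$
Comparing Euler factors, we find that
$$
\sum_{n_1,n_2\text{ odd}}\frac{G_k(n_1n_2)}{n_1^{1+w_1}n_2^{1+w_2}}=L(\tfrac12+w_1,\chi_k)L(\tfrac12+w_2,\chi_k)E_k(w_1,w_2),
$$
where $E_k$ is holomorphic and $O(|k|^\eps)$ for $\Re(w_1),\Re(w_2)\ge\eps$. Apply Mellin inversion to both factors $V$ and move to $\Re(w_j)=\eps$. We cross poles only if $k$ is a square, and obtain
\begin{multline*}
\sum_{n_1,n_2\text{ odd}}\frac{G_k(n)}{n^{1+it}}V\!\left(\frac{n_1}P\right)V\!\left(\frac{n_2}P\right)\\
\ll X^\eps\left(\frac{P\,\mathbf 1_{k=\square}}{(1+|t|)^2}+\int_\R\frac{|L(\frac12+\eps+i(t+v),\chi_k)|^2}{(1+|v|)^4}\,dv\right).
\end{multline*}
Integrate against $|f(t)|$ and sum over $k$ using Lemma~\ref{lem:mean}. The contribution to \eqref{eq:poisson} is
$$
\ll X^\eps Y\bigl(K^{\frac12}P\Delta^{-\frac12}+K(1+\Delta)^{\frac12}\bigr)\ll X^\eps\Xi P^2.
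$$
Summing over dyadic $K$ proves \eqref{eq:jacobi}.
\end{proof}

The second estimate combines van der Corput's method with Weil's bound, as in the hybrid bounds of \cite{HB78}.

\begin{lemma}\label{lem:weyl}
Let $m=d\ell^2>0$, let $Q,\Delta\ge1$, and let $J\subseteq[Q/2,2Q]$ be an interval. Then
$$
\sum_{q\in J}\nu_q(m)e\!\left(\frac{\Delta Q}q\right)\ll(mQ)^\eps\bigl(Q^{\frac12}(d\Delta)^{\frac16}+Q(d\Delta)^{-\frac16}+Q^{\frac12}d^{\frac14}\bigr).
$$
\end{lemma}
\begin{proof}
By \eqref{eq:conv} it suffices to prove the same bound, with $P\ge\frac12$ in place of $Q$, for $\Sigma=\sum_{n\in J}\psi_d(n)e(\Delta P/n)$. This is trivial if $P\le(d\Delta)^{1/3}$. Otherwise let $H=\lfloor P(d\Delta)^{-1/3}\rfloor$. Van der Corput's inequality gives
$$
|\Sigma|^2\ll\frac{P^2}H+\frac PH\sum_{1\le h\le H}|\Sigma_h|,\qquad\Sigma_h=\sum_{n,n+h\in J}\psi_d(n(n+h))e(g(n)),
$$
where $g(x)=\Delta P(x+h)^{-1}-\Delta Px^{-1}$. With $\Delta_h=\Delta h/P$, we have $g'\asymp\Delta_h/P$ and $-g''\asymp\Delta_h/P^2$.

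Expand $\psi_d(n(n+h))$ in the characters $e(an/d)$. By Weil's bound at the odd primes not dividing $h$, the coefficients are $O(d^{-1/2+\eps}(h,d)^{1/2})$. If $\|a/d\|>2\max|g'|$, the Kusmin--Landau inequality gives $\sum_ne(g(n)+an/d)\ll\|a/d\|^{-1}$. There are $O(\min(d,1+d\Delta_h/P))$ other classes $a$, and for these the second derivative test gives $O(\Delta_h^{1/2}+P\Delta_h^{-1/2})$. Hence
$$
\Sigma_h\ll d^\eps(h,d)^{\frac12}\bigl((d\Delta_h)^{\frac12}+P(d\Delta_h)^{-\frac12}+d^{\frac12}\bigr).
$$
Summing over $h$ and using $d\Delta_H\asymp(d\Delta)^{2/3}$, we get
\[
|\Sigma|^2\ll d^\eps\bigl(P(d\Delta)^{\frac13}+P^2(d\Delta)^{-\frac13}+Pd^{\frac12}\bigr).\qedhere
\]
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}
\subsection{Proof of Theorem~\ref{thm:1}}
Let $N$ be squarefree. The symbol $\leg{t^2-4N^2}N$ is $1$ if $(t,N)=1$ and $0$ otherwise. (For even $N$ and odd $t$, note that $t^2-4N^2\equiv1\pmod8$.) By M\"obius inversion and \eqref{eq:raise},
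$$
Z_{-N^2,N}(s)=\sum_{M\mid a\mid N}\frac{\mu(a)\mu(M)}{Ma^{2s}}\sum_t\frac{c_M(D)}{D^s},\qquad D=t^2-4(N/a)^2,
$$
where $D$ is restricted to positive non-squares. Since $(N/a,M)=1$, Proposition~\ref{prop:BL} gives the continuation and shows that the exceptional poles lie in $\Theta(\Gamma_0(N))$. The residue at $\theta$ is
$$
N^{-2\theta}\sum_{M\mid a\mid N}\frac{\mu(a)\mu(M)}M\Tr T_{(N/a)^2}|_{\Anew(M,1/4-\theta^2)}.
$$
Suppose that $\theta\notin\Theta(\Gamma_0(M))$ for all proper divisors $M$ of $N$. Then only $M=a=N$ contributes, and the residue is $N^{-1-2\theta}m(\Gamma_0(N),\theta)$. For prime $N$ this always applies, because the modular group has no exceptional eigenvalue. For squarefree $N$, apply it to the least divisor of $N$ at which $\theta$ occurs. This proves (1).

From now on $D=t^2-4$. If $\phi$ has period $q$, then $\phi(t)L(1,\psi_D)=C_{\phi\circ\Tr}(t)$. So the first assertion of (4) follows from Proposition~\ref{prop:class}.

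Let $N$ be an odd prime. If $g\in G_N$ has trace $t$, then
$$
\leg DN=\#\{\text{fixed points of $g$ on }\mathbb P^1(\Z/N\Z)\}-1-N\cdot\mathbf 1_{g=\pm1}.
$$
By Proposition~\ref{prop:class} and Frobenius reciprocity, the residue of $Z_{-1,N}$ at $\theta$ is
$$
m(\Gamma_0(N),\theta)-\frac{2m(\Gamma(N),\theta)}{N^2-1}.
$$
This is negative if $\theta\in\Theta(\Gamma(N))\setminus\Theta(\Gamma_0(N))$. Together with (1), it proves (2).

For (3), write $N=\prod p^{k_p}$ and $q=N^2/N_0$. For a tuple of integers $j=(j_p)_{p\mid N}$, put
$$
B_j(t)=\mathbf 1_{t\equiv2\,(q)}L(1,\psi_D)\prod_{p\mid N}\frac{1-p^{j_p}u_p(D)}{1-u_p(D)}\qquad(|t|>2).
$$
This is an affine function of each $p^{j_p}$. So the $B_j$ with all $j_p\in\{-1,0\}$ span the same space as those with all $j_p\in\{k_p-1,k_p\}$. By \eqref{eq:euler}, the series $\sum_tB_j(t)D^{-s}$ of the first family are the $a^{2s}Z_{-a^2}(s,\phi_a)$ with $a\mid N_0$.

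For $j$ in the second family, let $M=\prod p^{j_p}$. Let $\Phi$ be the indicator function of the conditions $g\equiv1\pmod M$ and $\Tr g\equiv2\pmod q$. Writing $g=1+(N/N_0)A$, the second condition says that $N_0\mid\det A$. Hence $\Phi$ is a class function on $G_N$. We claim that $B_j=MC_\Phi$. By \eqref{eq:CM} this is clear unless $t\equiv2\pmod q$ and $t\not\equiv2\pmod{M^2}$. In that case $C_\Phi(t)=0$, and there is a prime $p$ with $j_p=k_p=k$ and $p^{2k-1}\parallel t-2$. The polynomial
$$
x^2-\frac{t-2}{p^{k-1}}x-\frac{t-2}{p^{2k-2}}
$$
is then Eisenstein at $p$, with discriminant $D/p^{2k-2}$. Thus $p\mid d$ and $\ord_p(\ell)=k-1$, so $u_p(D)=p^{-k}$ and $B_j(t)=0$, as claimed.

By Proposition~\ref{prop:class}, the series of the second family continue to $\C$ and have their exceptional poles in $\Theta(\Gamma(N))$. For $M=N$ we have $C_\Phi=C_N$, whose series has a pole at every point of $\Theta(\Gamma(N))$. Since the two families have the same span, (3) follows.

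It remains to prove the converse in (4). Let $\theta\in\Theta(\Gamma(N))$. Replacing $N$ by $N^2$, we may assume that all $k_p\ge2$. For $k\ge2$ put
$$
f_{p,k}(t)=\mathbf 1_{t\equiv2\,(p^{2k})}\frac{1-p^ku_p(D)}{(p^k-1)(1-u_p(D))}=\mathbf 1_{t\equiv2\,(p^{2k})}\left(\frac1{p^k-1}-\frac{u_p(D)}{1-u_p(D)}\right).
$$
Take $k>\max k_p$ and let $\phi=\prod_{p\mid N}(f_{p,k_p}-f_{p,k})$. The factor at $p$ is constant for $t\equiv2\pmod{p^{2k}}$, and vanishes unless $t\equiv2\pmod{p^{2k_p}}$. For the remaining $t$ we have $\ord_p(D)\le2k+1$, so the factor is determined by $t$ modulo $p^{2k+4}$. Thus $\phi$ extends to a function of period $N^{2k+4}$.

Expand the product. By \eqref{eq:CM} and Proposition~\ref{prop:class}, the residue of $Z_{-1}(s,\phi)$ at $\theta$ is
$$
\sum_M\pm\frac{m(\Gamma(M),\theta)}{|G_M|}\prod_{p^j\parallel M}(1-p^{-j})^{-1},
$$
where $M=\prod_{p\mid N}p^{j_p}$ with $j_p\in\{k_p,k\}$. The term $M=N$ is positive and independent of $k$. Huxley's density theorem (see \cite[Theorem~1.5]{Hum} for a stronger form) gives $m(\Gamma(M),\theta)\ll_{\theta,\eps}|G_M|^{1-2\theta+\eps}$. So every other term tends to $0$ as $k\to\infty$, and the residue is non-zero for large $k$.\qed

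\subsection{Proof of Theorem~\ref{thm:2}}
Fix a smooth real function $\omega$ with $\omega(x)=1$ for $x\le-1$ and $\omega(x)+\omega(-x)=1$. Let $S(X;Y)$ be the sum $S(X)$ with the condition $D\le X$ replaced by the weight $\omega((D-X)/Y)$. We first estimate the cost of this smoothing.

\begin{lemma}\label{lem:unsmooth}
If $X\ge\frac12$ and $0<Y\le\min(X/10,X^{19/28})$, then $S(X)-S(X;Y)\ll X^{27/56+\eps}$.
\end{lemma}
\begin{proof}
We may assume that $X$ is large. Since $L(1,\psi_D)r(D)\ll D^\eps$, the bound is trivial for $Y\le X^{27/56}$. By telescoping, it suffices to prove the same bound for $S(X;Y)-S(X;Y/2)$ when $X^{27/56}\le Y\le X^{19/28}$. This difference has the weight $W((D-X)/Y)$, where $W(x)=\omega(x)-\omega(2x)$ is odd and supported in $[-1,1]$.

Apply a smooth dyadic partition of unity to $L(1,\psi_D)=\zeta(2)\sum_q\nu_q(D)/q$. For non-square $D\asymp X$, the piece with $q\asymp Q$ is $O(Q^{-1/2+\eps}X^{1/4+\eps})$, by Mellin inversion and the convexity bound. So the pieces with $Q>X$ contribute $O(YX^{-1/4+\eps})$. In the other pieces we may include the square values of $D$ at a cost of $O((1+YX^{-1/2})X^\eps)$, since $|\nu_q(D)|\le(q,D)^{1/2}$. Both errors are $O(X^{3/7+\eps})$. It remains to bound
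$$
\Sigma(Q)=\frac1Q\sum_Dr(D)W\!\left(\frac{D-X}Y\right)\sum_q\nu_q(D)V\!\left(\frac qQ\right)\qquad(1\le Q\le X),
$$
where $V$ is a fixed real smooth function supported in $[\frac12,2]$. Put $Q_0=Y^2X^{-27/28}$, so that $Q_0\le X^{11/28}$.

If $Q\ge Q_0$, then Cauchy--Schwarz and Lemma~\ref{lem:short} give
$$
\Sigma(Q)\ll X^\eps\bigl(YQ^{-\frac12}+(XY)^{\frac14}+YX^{-\frac14}\bigr)\ll X^{\frac{27}{56}+\eps}.
$$

If $Q<Q_0$, we apply Lemma~\ref{lem:voronoi}. The term $m=0$ vanishes because $W$ is odd. For $y\ge1$ we have $J_0(y)=y^{-1/2}\Re(e^{iy}j(y))$, where $y^kj^{(k)}(y)\ll_k1$. Put $M=Q^2X/Y^2$. Repeated integration by parts shows that the terms $m>MX^\eps$ are negligible. Partial summation in $q$ then gives
$$
\Sigma(Q)\ll1+\frac{X^\eps Y}{Q^{3/2}X^{1/4}}\sum_{\substack{m\in\DD\\1\le m\le MX^\eps}}m^{-\frac14}\max_{x,J}\Bigl|\sum_{q\in J}\nu_q(m)e\!\left(\frac{\sqrt{mx}}{2q}\right)\Bigr|,
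$$
where $|x-X|\le Y$ and $J$ is a subinterval of $[Q/2,2Q]$. Now use Lemma~\ref{lem:weyl} with $\Delta=\sqrt{mx}/2Q\ge1$. In its first and third terms we use $d\le m$. In the second we use $\sum_{m\le M}m^{-1/3}d^{-1/6}\ll M^{1/2}$. With $T=X/Y$, the result is
\begin{align*}
\Sigma(Q)&\ll1+X^\eps(XM)^{\frac14}\bigl((MT)^{\frac16}+Q^{\frac12}(MT)^{-\frac16}+M^{\frac14}\bigr)\\
&=1+X^\eps\bigl((QX)^{\frac56}Y^{-1}+Q^{\frac23}X^{\frac16}+QX^{\frac34}Y^{-1}\bigr).
\end{align*}
For $Q<Q_0$ and $Y\le X^{19/28}$, the three terms are at most $X^{27/56}$, $X^{3/7}$ and $X^{13/28}$, respectively.
\end{proof}

Now put $G(X)=\sum_{j\ge1}S(X/j^4)$, the summatory function of the coefficients of $\zeta(4s)F(s)$. For large $X$ take $Y=X^{19/28}$ and $T=X/Y=X^{9/28}$. Lemma~\ref{lem:unsmooth} applies to each pair $(X/j^4,Y/j^4)$ with $j^4\le2X$, and both sums are empty for larger $j$. Summing over $j$ and applying Mellin inversion, we get
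$$
G(X)=\frac1{2\pi i}\int_{(2)}\bigl(F_1(s)-F_2(s)\bigr)X^s\widetilde\omega(s)\,ds+O\bigl(X^{\frac{27}{56}+\eps}\bigr),
$$
where
$$
\widetilde\omega(s)=-\frac1s\int_{-1}^1\omega'(y)\Bigl(1+\frac yT\Bigr)^sdy\ll_A\frac1{|s|}\Bigl(1+\frac{|s|}T\Bigr)^{-A}
$$
in vertical strips. Since $\omega'$ is even, $\widetilde\omega(1)=1$. Near $s=\frac12$ we have $\widetilde\omega(s)=s^{-1}+O(T^{-1})$.

Move the contour to $\Re(s)=\sigma_0$ for $F_1$, and to $\Re(s)=\frac14+\eps$ for $F_2$. By Proposition~\ref{prop:F}, the new integrals are
$$
\ll X^\eps\bigl(T^{\frac32}+X^{\frac14}T^{\frac7{12}}\bigr)\ll X^{\frac{27}{56}+\eps}.
$$
Replacing $\widetilde\omega(s)$ by $s^{-1}$ in the residues costs $O(X^{1/2+\eps}/T)$. Hence, for all $X\ge1$,
$$
G(X)=\mathcal M(X)+O\bigl(X^{\frac{27}{56}+\eps}\bigr),
$$
where $\mathcal M(X)$ is the sum of the residues of $\zeta(4s)F(s)X^s/s$ at $1$ and $\frac12$.

Finally, $S(X)=\sum_{j^4\le X}\mu(j)G(X/j^4)$. The error terms sum to $O(X^{27/56+\eps})$. Extending the sum of the main terms to all $j$ costs $O(X^{1/4})$, and removes the factor $\zeta(4s)$ from the residues. Thus $S(X)$ is the sum of the residues of $F(s)X^s/s$ at $1$ and $\frac12$, up to $O(X^{27/56+\eps})$. By Proposition~\ref{prop:F}, these residues are the terms in the statement.\qed

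\end{document}
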